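\documentclass[12pt, leqno, abstracton]{scrartcl}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amscd}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\qgr}{\operatorname{qgr}}
\newcommand{\QGr}{\operatorname{QGr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\DeclareMathOperator{\adeg}{\widehat{deg}}
\newcommand{\ol}{\overline}
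\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title{Riemann-Roch theory of arbitrary noncommutative arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borek proved a Riemann-Roch formula for arithmetic line bundles on a noncommutative arithmetic surface $\Proj A$ under two hypotheses: the real fibre satisfies Serre duality, and its ring of global sections is simple. We prove a Riemann-Roch theorem which needs neither hypothesis and has three explicit correction terms. From it we obtain necessary and sufficient conditions for the uncorrected formula. We show that Serre duality is automatic if $A$ is prime, and that the uncorrected formula holds unconditionally if $A$ is a domain. In general Serre duality is necessary, and the optimal hypothesis on the rational ring of global sections is that it be simple modulo its radical. For an Azumaya algebra, with the trivial automorphism of the dualizing object, the formula holds exactly when the complexified algebra is flat. It fails already for an Azumaya algebra on $\mathbb P^1_\ZZ.$
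\end{abstract}

\section{Introduction}
The Riemann-Roch theorem of Faltings \cite{F} expresses the Euler characteristic of a metrized line bundle on an arithmetic surface through intersection numbers. Borek \cite{B1}, \cite{B2} began to carry Arakelov theory over to noncommutative algebraic geometry. His arithmetic surfaces are noncommutative projective schemes $\Proj A$ over $\ZZ,$ in the sense of Artin and Zhang \cite{AZ}, of cohomological dimension one. The role of a metric on a sheaf $\cE$ is played by an automorphism of $\cE_\RR.$ In particular the theory depends on an automorphism $\alpha$ of the real dualizing object $\omega_\RR.$

Let $\cA$ be the structure sheaf and put $B=\End(\cA)\otimes\QQ.$ The main result of \cite{B2}, Theorem 4, is equivalent to the formula
\begin{equation}\label{RR}
\chi(\ol\cL)=\frac12\left((\ol\cL,\ol\cL)-(\ol\cL,\ol\omega)\right)+\chi(\ol\cA)
\end{equation}
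for arithmetic line bundles $\ol\cL.$ It is proved there when $\Proj A_\RR$ satisfies Serre duality and $B_\RR$ is a simple ring. The second hypothesis is restrictive even for commutative surfaces, where it says that the field of constants has a single archimedean place.

We know of no later work which weakens these hypotheses. The closest is that of Reede \cite{R1}, \cite{R2}, who constructs and computes a Deligne pairing for modules over Azumaya algebras, using hermitian metrics instead of automorphisms. Over a field, a Riemann-Roch formula for noncommutative regular curves can be found in Kussin's paper \cite{K}. Serre duality for noncommutative projective schemes goes back to Yekutieli and Zhang \cite{YZ} and to J\o rgensen \cite{J}.

In this article we work in Borek's framework and determine exactly when (\ref{RR}) is true. On an arbitrary surface it holds up to three explicit terms (Theorem \ref{general}). For $\alpha=\id$ this result covers all arithmetic vector bundles. If $\alpha$ is a scalar, then (\ref{RR}) holds for all arithmetic line bundles if and only if Serre duality holds and the left and right actions of $B$ on the cohomology of $\cA$ are balanced, in a sense made precise below. For other $\alpha$ there is one more condition (Theorem \ref{criterion}). As a consequence, simplicity of $B_\RR$ can be weakened to simplicity of $B/\rad B,$ and no weaker hypothesis on the ring $B$ suffices (Theorem \ref{primary}).

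Without any hypothesis (\ref{RR}) is false. In fact, an arithmetic line bundle can have intersection number zero with every arithmetic line bundle while its Euler characteristic differs from that of $\ol\cA$ (Example \ref{nogo}). For integral surfaces, however, both hypotheses can be dropped: (\ref{RR}) is true whenever $A$ is a domain (Theorem \ref{domain}). The main step is to show that Serre duality holds for every prime $A$ (Theorem \ref{prime}). For this we assume neither that $A$ is left noetherian, nor that it is generated in degree one, nor the condition $\chi$ of \cite{AZ}.

Section 2 collects facts on graded rings and proves a lemma on bimodules. Section 3 treats Serre duality. In Section 4 we introduce balanced objects and work out examples. The Riemann-Roch theorems are proved in Section 5.

\section{Preliminaries}
Let $A$ be a right noetherian $\mathbb N$-graded ring and $\Gr A$ the category of graded right modules. An element $x$ of such a module is \emph{torsion} if $xA_{\ge n}=0$ for some $n.$ We write $\pi:\Gr A\to\QGr A$ for the quotient by the torsion modules, $\qgr A$ for the category of noetherian objects of $\QGr A,$ and $[n]$ for the shift. We put $\cA=\pi A$ and $H^i=\Ext^i_{\QGr A}(\cA,-).$ Subscripts $\QQ,\RR,\CC$ denote extension of scalars, and $V^*$ is the dual of a vector space $V.$ We use the following facts.

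\begin{itemize}
\item[(F1)] For a graded module $M$ we have $H^i(\pi M)=\varinjlim_n\Ext^i_{\Gr A}(A_{\ge n},M),$ see \cite{AZ}, Proposition 7.2. The graded ring $\bigoplus_{n\in\ZZ}H^0(\cA[n])$ is a torsion-free right $A$-module, and the natural ring homomorphism from $A$ to it has torsion kernel and cokernel \cite{AZ}.
\item[(F2)] Given $m,$ every object of $\qgr A$ is a quotient of a finite sum of objects $\cA[n]$ with $n\le -m.$ This is because $\pi M=\pi(M_{\ge m}).$
\item[(F3)] Let $K$ be $\QQ$ or $\RR,$ and let $A_K$ be right noetherian. For $\cM,\cN$ in $\qgr A$ we have $\Ext^i(\cM_K,\cN_K)=\Ext^i(\cM,\cN)_K,$ see \cite{B2}, Lemma 2.
\item[(F4)] In a graded prime right noetherian ring, every nonzero graded two-sided ideal contains a homogeneous regular element, and the homogeneous regular elements form a right denominator set. See \cite{GS}, Theorems 1 and 4.
\item[(F5)] A finitely generated algebra of Gelfand-Kirillov dimension at most one over a field satisfies a polynomial identity \cite{SSW}. A prime right noetherian ring with a polynomial identity is left noetherian \cite{Ca}.
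\end{itemize}

If $V$ is a finitely generated abelian group or a finite dimensional $\QQ$-vector space and $f$ is an automorphism of $V_\RR,$ we put $\ell(f\mid V)=\log|\det f|.$ This number is additive in exact sequences and does not change under transposition.

Let $\Lambda$ be a finite dimensional $\QQ$-algebra and $M$ a finite dimensional $\Lambda$-bimodule. For a unit $b$ of $\Lambda_\RR$ and an idempotent $e$ of $\Lambda$ we set
$$m_M(b)=\ell(x\mapsto bx\mid M)-\ell(x\mapsto xb\mid M),\qquad \Delta_M(e)=\dim eM-\dim Me.$$
For idempotents of $\Lambda_\CC$ we define $\Delta_M$ in the same way using $M_\CC.$ We call $\Lambda$ \emph{primary} if $\Lambda/\rad\Lambda$ is simple. The last assertion of the next lemma extends \cite{B2}, Lemma 3.

\begin{lemma}\label{bimodule}
For finite dimensional $\Lambda$-bimodules $M$ and $N$ the following are equivalent:
\begin{itemize}
\item[(i)] $m_M(b)=m_N(b)$ for all units $b\in\Lambda_\RR;$
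\item[(ii)] $\Delta_M(e)=\Delta_N(e)$ for all idempotents $e\in\Lambda;$
\item[(iii)] $\Delta_M(e)=\Delta_N(e)$ for all idempotents $e\in\Lambda_\CC.$
\end{itemize}
If $\Lambda$ is primary, then $m_M=0$ for every $M.$
\end{lemma}

\begin{proof}
The right actions make $M^*$ and $N^*$ into left modules. Consider the left modules $U=M\oplus N^*$ and $V=M^*\oplus N.$ Then
$$m_M(b)-m_N(b)=\ell(b\mid U)-\ell(b\mid V),\qquad\Delta_M(e)-\Delta_N(e)=\dim eU-\dim eV.$$
Taking $b=1+e$ shows that (i) implies (ii), and trivially (iii) implies (ii). Assume (ii), and apply it to idempotents lifting the primitive central idempotents of $\Lambda/\rad\Lambda.$ We find that every simple module has the same multiplicity in $U$ as in $V.$ Both (i) and (iii) follow by additivity.

If $\Lambda$ is primary, it has only one simple left module. So $M$ and $M^*,$ which have the same dimension, have the same composition factors, and $m_M=0.$
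\end{proof}

It matters here that $M$ is defined over $\QQ,$ since $\Lambda_\RR$ need not be primary when $\Lambda$ is.

\section{Serre duality on noncommutative arithmetic surfaces}
\subsection{The duality pairing: definition and examples}
We recall the surfaces introduced in \cite{B2}.

\begin{definition}
Let $A$ be an $\mathbb N$-graded ring whose components are finitely generated abelian groups, and such that $A$ and $A_\RR$ are right noetherian. Then $\Proj A=(\QGr A,\cA)$ is a \emph{noncommutative arithmetic surface} if
\begin{itemize}
\item the groups $H^i(\cM)$ are finitely generated for all $\cM$ in $\qgr A;$
\item the cohomological dimension is one, that is, $H^1\ne0$ and $H^i=0$ for $i>1;$
\item the functor $\Hom_\ZZ(H^1(-),\ZZ)$ on $\qgr A$ is represented by an object $\omega.$
\end{itemize}
\end{definition}

From now on $\Proj A$ is such a surface and $B=\End(\cA)_\QQ.$ By (F2) and the long exact sequence, $\Hom(\cM,\cN)$ and $\Ext^1(\cM,\cN)$ are finitely generated for all $\cM,\cN$ in $\qgr A.$ The identity of $\omega$ corresponds to a homomorphism $\tr:H^1(\omega)\to\ZZ.$ For $\cM$ in $\qgr A_\RR$ and $i=0,1$ it defines
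$$\theta^i_\cM:\Ext^i(\cM,\omega_\RR)\longrightarrow H^{1-i}(\cM)^*,\qquad\theta^i_\cM(\xi)(s)=\tr(\xi\circ s).$$
We say that \emph{Serre duality holds} if all these maps are bijective. This is the hypothesis on $\Proj A_\RR$ used in \cite{B2}. To measure its failure we put, for $\cM$ in $\qgr A,$
$$Z(\cM)=\left\{s\in H^0(\cM)_\QQ\mid\tr(\xi\circ s)=0\text{ for all }\xi\in\Ext^1(\cM,\omega)_\QQ\right\}.$$
This is a left module over $\End(\cM)_\QQ.$ The next lemma adapts the usual arguments of duality theory, cf.\ \cite{H}, Section III.7, and \cite{YZ}.

\begin{lemma}\label{pairing}
The maps $\theta^0$ are bijective and the maps $\theta^1$ are injective. In particular, for $\cM$ in $\qgr A,$
\begin{equation}\label{Z}
\Ext^1(\cM,\omega)_\QQ\cong\left(H^0(\cM)_\QQ/Z(\cM)\right)^*.
\end{equation}
Serre duality holds if and only if $Z(\cA[n])=0$ for all $n\ll0,$ and then $Z(\cM)=0$ for every $\cM.$
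\end{lemma}

\begin{proof}
By (F1) and flatness, a graded $A_\RR$-module has the same cohomology over $A_\RR$ as over $A.$ Also by (F1), cohomology commutes with filtered unions of modules. Hence $H^2$ vanishes on $\qgr A_\RR,$ and $\theta^0$ is a transformation between left exact contravariant functors. It is bijective on the objects $\cA_\RR[n]$ by (F3), and therefore on all objects by (F2).

Let $0\to\omega_\RR\xrightarrow{j}\cN\to\cM\to0$ represent a class in the kernel of $\theta^1_\cM.$ Then $\tr$ vanishes on the image of the connecting map $H^0(\cM)\to H^1(\omega_\RR).$ So $\tr$ is the pullback of a linear form on $H^1(\cN),$ which equals $\theta^0(f)$ for some $f:\cN\to\omega_\RR.$ Now $\theta^0(fj)=\tr=\theta^0(\id),$ so $fj=\id$ and the extension splits. Thus $\theta^1$ is injective, and (\ref{Z}) follows by (F3).

If Serre duality holds, then all $Z(\cM)$ vanish. Conversely, suppose that $Z(\cA[n])=0$ for $n\ll0,$ and let $\cM$ be in $\qgr A_\RR.$ By (F2) there is an exact sequence $0\to\cK\to\cP\to\cM\to0$ with $\theta^1_\cP$ bijective. The diagram
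$$\begin{CD}
\Hom(\cK,\omega_\RR)@>>>\Ext^1(\cM,\omega_\RR)@>>>\Ext^1(\cP,\omega_\RR)@>>>\Ext^1(\cK,\omega_\RR)\\
@VVV@VVV@VVV@VVV\\
H^1(\cK)^*@>>>H^0(\cM)^*@>>>H^0(\cP)^*@>>>H^0(\cK)^*
\end{CD}$$
has exact rows and commutes up to sign. Its first and third vertical maps are surjective and the fourth is injective. By the four lemma $\theta^1_\cM$ is surjective.
\end{proof}

\begin{example}[Coherent algebras]\label{coherent}
Let $X$ be a commutative arithmetic surface, that is, an integral regular scheme of dimension two which is projective and flat over $\ZZ.$ Let $\cO$ be a coherent $\cO_X$-algebra of positive rank. By \cite{B2}, Example 1, the category $\coh(\cO)$ of coherent right $\cO$-modules is a noncommutative arithmetic surface with
$$\cA=\cO,\qquad H^i=H^i(X,-),\qquad\omega=\mathcal Hom_{\cO_X}(\cO,\omega_X).$$
If $\cO_\QQ$ is locally free on $X_\QQ,$ then $H^0(\cA[n])_\QQ=0$ for $n\ll0,$ and Serre duality holds by Lemma \ref{pairing}.

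On the other hand, let $P$ be a section of $X=\mathbb P^1_\ZZ$ and let $\cO=\cO_X\oplus\cO_P,$ with $\cO_P$ an ideal of square zero. Then $B=\QQ[\epsilon]/(\epsilon^2)$ and $\omega=\omega_X.$ Since $H^1(\omega)$ has rank one, $Z(\cA)\ne0$ and Serre duality fails.
\end{example}

Let $t$ be an autoequivalence of $\qgr A.$ As in \cite{B2}, we regard
$$G_t=\Hom(t^{-1}\omega,\omega)_\QQ$$
as a bimodule over $\End(\omega)_\QQ$ by $fgf'=f\circ g\circ t^{-1}(f').$ Similarly $H^0(t\cA)_\QQ$ is a $B$-bimodule by $bsb'=t(b)\circ s\circ b'.$

\begin{lemma}\label{phi}
If Serre duality holds, then there is a ring isomorphism $\phi:B\to\End(\omega)_\QQ$ with respect to which $G_t\cong H^0(t\cA)_\QQ$ as bimodules, for every $t.$
\end{lemma}

\begin{proof}
Both rings are dual to $H^1(\omega)_\QQ.$ So there is a linear bijection $\phi$ such that $\tr(\phi(b)w)=\tr(wb)$ for all $w\in H^1(\omega)_\QQ.$ It preserves $1,$ and it is multiplicative because
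$$\tr(\phi(b)\phi(b')w)=\tr(\phi(b')wb)=\tr(wbb').$$
Likewise $G_t$ and $H^0(t\cA)_\QQ$ are both dual to $H^1(t^{-1}\omega)_\QQ\cong\Ext^1(t\cA,\omega)_\QQ.$ Under the resulting bijection, $g$ corresponds to $s$ if $\tr(gw)=\tr(t(w)s)$ for all $w\in H^1(t^{-1}\omega)_\QQ.$ In this case
\begin{align*}
\tr\left(\phi(b)\,g\,t^{-1}(\phi(b'))\,w\right)&=\tr\left(g\,t^{-1}(\phi(b'))\,w\,b\right)\\
&=\tr\left(\phi(b')\,t(w)\,t(b)\,s\right)=\tr\left(t(w)\,t(b)\,s\,b'\right),
\end{align*}
so the bijection respects both actions.
\end{proof}

\subsection{Prime coordinate rings}
A reduced commutative curve has no embedded points and therefore satisfies Serre duality. We prove a counterpart for prime rings. The first step is to rule out a generic fibre of dimension zero.

\begin{lemma}\label{unbounded}
If $A$ is a prime ring of characteristic zero, then the ranks of the groups $A_n$ are unbounded.
\end{lemma}

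\begin{proof}
The groups $A_n$ are free, since $A$ is prime of characteristic zero. Suppose that their ranks are bounded. We will show that $H^1=0,$ contrary to the definition of a surface. The algebra $A_\QQ$ is finitely generated, because $A_{\ge1}$ is a finitely generated right ideal, and it has Gelfand-Kirillov dimension at most one. By (F5), $A$ is left noetherian.

Let $p$ be a prime number, $P$ a graded prime ideal containing $p,$ and $C=A/P.$ We claim that
\begin{equation}\label{vanish}
H^1(\pi C[j])=0\quad\text{for all }j.
\end{equation}
We may assume $C_{\ge1}\ne0.$ By (F4), $C$ has a homogeneous regular element $z$ of positive degree and a graded right ring of fractions $Q.$ Let $u\in C_q$ be regular. The numbers $\dim_{\mathbb F_p}C_i$ are bounded, and left multiplication by $u$ embeds $C_i$ in $C_{i+q}.$ Hence $uC_i=C_{i+q}$ for $i\gg0,$ so $u^{-1}C_{\ge m}\subset C$ for $m\gg0.$ Therefore $Q/C$ is torsion, and (F1) gives
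$$H^1(\pi C[j])=H^1(\pi Q[j])=\varinjlim_n\Ext^2_{\Gr A}(A/A_{\ge n},Q[j]).$$

Let $F$ be a graded free resolution of the right module $A/A_{\ge n}.$ Since $A$ is left noetherian, $C$ has a resolution by finitely generated graded free left $A$-modules. So each homology module $\Tor_i^A(A/A_{\ge n},C)$ of $F\otimes_AC$ lives in finitely many degrees, and is killed on the right by a power of $z.$ As $Q$ is a flat left $C$-module in which $z$ is invertible, $F\otimes_AQ$ is exact. It is a complex of graded free $Q$-modules which ends in homological degree zero, so it is contractible. Thus
$$\Hom_{\Gr A}(F,Q[j])=\Hom_{\Gr Q}(F\otimes_AQ,Q[j])$$
is exact, and (\ref{vanish}) follows.

Since $H^1$ is right exact, it vanishes on the images of all finitely generated graded $C$-modules. In the noetherian ring $A/pA$ some product of graded prime ideals is zero, so the same is true for finitely generated graded $A/pA$-modules. For $\cM$ in $\qgr A$ we obtain $H^1(\cM)/pH^1(\cM)=H^1(\cM/p\cM)=0.$ This holds for every $p,$ and $H^1(\cM)$ is finitely generated, so $H^1(\cM)=0.$
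\end{proof}

\begin{theorem}\label{prime}
Let $\Proj A$ be a noncommutative arithmetic surface. If $A$ is prime, then $H^0(\cA[n])_\QQ=0$ for $n\ll0,$ and Serre duality holds. If $A$ is a domain, then moreover $B$ has no idempotents other than $0$ and $1.$
\end{theorem}

\begin{proof}
Put $S=A_\QQ$ and $R=\bigoplus_{n\in\ZZ}H^0(\cA[n])_\QQ.$ The components of $R$ are finite dimensional. If $S_{\ge m}=0$ for some $m,$ then $\qgr A_\RR=0$ and there is nothing to prove. Otherwise $A$ has characteristic zero, and the prime ring $S$ has no nonzero torsion elements. By (F1) and (F3) we then have $S\subset R,$ the right $S$-module $R$ is torsion-free, and $R/S$ is torsion. So for every nonzero $r\in R,$
\begin{equation}\label{essential}
0\ne rS_{\ge m}\subset S_{\ge1}\quad\text{for }m\gg0.
\end{equation}

Suppose that $R_{\le-n}\ne0$ for all $n\ge1,$ and put
$$N^{(n)}=R_{\le-n}S,\qquad N=\bigcap_{n\ge1}N^{(n)}.$$
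Since $S_jN^{(n+j)}\subset N^{(n)},$ the intersection $N$ is a graded $S$-bimodule. We first show that $N\ne0.$ Choose $h\ge1$ such that the algebra $S$ is generated by homogeneous elements of degree at most $h.$ Let $r$ be a nonzero homogeneous element of $R_{\le-n}.$ As $r$ is not torsion, there are generators $y_1,\dots,y_k$ such that $ry_1\cdots y_k$ is nonzero and has nonnegative degree. The first partial product of nonnegative degree has degree less than $h.$ So the spaces
$$N^{(n)}\cap(R_0\oplus\dots\oplus R_{h-1})$$
are nonzero. They form a descending chain of finite dimensional spaces, whence $N\ne0.$

By (\ref{essential}), $N\cap S_{\ge1}$ is a nonzero graded ideal of $S.$ By (F4) it contains a homogeneous regular element $c$ of $S,$ of degree $q\ge1$ say. Left multiplication by $c$ is injective on $R,$ again by (\ref{essential}). Thus $\dim R_{j-q}\le\dim R_j$ for all $j,$ and equality must hold for $j\ll0.$ It follows that $R_{\le-n}\subset c^2R$ for $n\gg0,$ and so
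$$c\in N\subset R_{\le-n}S\subset c^2R.$$
Cancelling $c$ gives $cR=R.$ Hence $\dim R_j$ is periodic in $j,$ which contradicts Lemma \ref{unbounded}. We conclude that $R_n=0$ for $n\ll0.$ Serre duality now follows from Lemma \ref{pairing}.

Finally let $A$ be a domain, and suppose that $e\ne0,1$ is an idempotent of $B=R_0.$ By (\ref{essential}), the right ideals $eR\cap S$ and $(1-e)R\cap S$ of $S$ are nonzero. Their intersection is zero, which is impossible in a right noetherian domain.
\end{proof}

\begin{remark}
Suppose that $A$ is generated by $A_0$ and $A_1$ and that $\omega_\QQ\ne0.$ Then Serre duality also holds whenever $B$ is simple, so that Borek's first hypothesis follows from his second. Indeed, $\cA_\QQ\cong\cP^m$ where $\End(\cP)$ is a division ring. With $R$ and $S$ as above, $rS_1\ne0$ for every nonzero $r\in R.$ If $R_n\ne0$ for some $n<0,$ then $R_{-1}S_1\ne0.$ Some composite $\cP\to\cP[1]\to\cP$ is then nonzero, hence invertible, and $\cP\cong\cP[1].$ By (F2) every object of $\qgr A_\QQ$ is the cokernel of a matrix over $\End(\cP).$ So this category is semisimple, and $\End(\omega_\QQ)=H^1(\omega_\QQ)^*=0,$ a contradiction. Therefore $R_n=0$ for $n<0,$ and Lemma \ref{pairing} applies.
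\end{remark}

\section{Balanced objects}
For $\cE$ in $\qgr A,$ composition makes $\End(\cE)_\QQ$ and $\Ext^1(\cE,\cE)_\QQ$ into bimodules over $\End(\cE)_\QQ.$ In the indices of $m$ and $\Delta$ we omit the subscript $\QQ.$

\begin{definition}
An object $\cE$ of $\qgr A$ is \emph{balanced} if $\Delta_{\End(\cE)}(e)=\Delta_{\Ext^1(\cE,\cE)}(e)$ for every idempotent $e$ of $\End(\cE)_\QQ.$
\end{definition}

Let $\chi_\QQ(-,-)=\dim\Hom(-,-)-\dim\Ext^1(-,-)$ on the generic fibre. Then $\cE$ is balanced if and only if $\chi_\QQ(\cF,\cE_\QQ)=\chi_\QQ(\cE_\QQ,\cF)$ for every direct summand $\cF$ of $\cE_\QQ.$ In particular, $\cE$ is balanced if $\cE_\QQ$ is indecomposable.

\begin{example}[Azumaya algebras]\label{azumaya}
In Example \ref{coherent}, let $\cO_\QQ$ be an Azumaya algebra of degree $r$ on $X_\QQ.$ We call $\cO_\CC$ \emph{flat} if on every component $Y$ of $X(\CC)$ it is the algebra bundle associated with a representation $\pi_1(Y)\to\operatorname{PGL}_r(\CC).$ We claim that $\cA$ is balanced if and only if $\cO_\CC$ is flat.

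By Lemma \ref{bimodule}(iii) we may work on one component $Y$ at a time. There $\cO_\CC=\mathcal End(V)$ for a vector bundle $V,$ by Tsen's theorem. For an idempotent $e$ of $\End(V)$ we have $e\cO_\CC=\mathcal Hom(V,eV)$ and $\cO_\CC e=\mathcal Hom(eV,V).$ The classical Riemann-Roch theorem gives
$$\Delta_{H^0(\cA)}(e)-\Delta_{H^1(\cA)}(e)=2\left(r\deg(eV)-\rk(eV)\deg V\right).$$
So $\cA$ is balanced if and only if, on each $Y,$ all nonzero direct summands of $V$ have the same slope.

This is the projective form of the flatness criterion of Weil and Atiyah, cf.\ \cite{AB}. We recall how it follows from \cite{At}. The Atiyah class of $V,$ suitably normalized, is a linear form on $\End(V)$ which vanishes on nilpotent elements and has the value $\deg(eV)$ on an idempotent $e.$ The projective bundle of $V$ has a holomorphic connection if and only if the trace-free part of this class vanishes, that is, if and only if the form is a multiple of the trace. Since nilpotents and idempotents span $\End(V),$ this is the condition on slopes. A holomorphic connection on a Riemann surface is flat, and the claim follows.
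\end{example}

\begin{example}[Prescribed global sections]\label{prescribed}
Let $\Lambda\ne0$ be a finite dimensional $\QQ$-algebra which is not primary. Lift a nontrivial central idempotent of $\Lambda/\rad\Lambda$ to an idempotent $e.$ Choose a simple left module $U$ with $eU=U$ and a simple right module $U'$ with $U'e=0.$ The bimodule $M=U\otimes_\QQ U'$ has $\Delta_M(e)=\dim M>0.$ Let $\Lambda_0$ be an order in $\Lambda$ and $M_0$ the $\Lambda_0$-bimodule generated by a basis of $M.$ On $X=\mathbb P^1_\ZZ$ consider
$$\cO=(\Lambda_0\otimes\cO_X)\oplus(M_0\otimes\cO_X(-n)),\qquad n\ge1,$$
where the second summand is an ideal of square zero. Serre duality holds by Example \ref{coherent}. We have $B=\Lambda$ and $H^1(\cA)_\QQ\cong M^{n-1}.$ For large $n$ we get $\Delta_{H^1(\cA)}(e)>\Delta_B(e),$ so $\cA$ is not balanced.
\end{example}

\section{Arithmetic intersection and Riemann-Roch theorems}
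We first recall the definitions of \cite{B2}. An \emph{arithmetic vector bundle} $\ol\cE=(\cE,\beta)$ is an object $\cE$ of $\qgr A$ together with an automorphism $\beta$ of $\cE_\RR.$ It is an \emph{arithmetic line bundle} if $\cE\cong t\cA$ for an autoequivalence $t$ of $\qgr A$ which commutes with the shift up to isomorphism. Below, $t$ always denotes an autoequivalence of this kind. Since $t$ enters the definition of the determinant of the cohomology, we regard it as part of the line bundle. By (F3), it acts on real morphisms and extensions between objects of $\qgr A.$ We put $\ol\cA=(\cA,\id),$ with $t=\id,$ and we fix $\ol\omega=(\omega,\alpha).$

To an arithmetic line bundle $\ol\cE=(\cE,\beta)$ and an arithmetic vector bundle $\ol\cF=(\cF,\gamma),$ Borek attaches an arithmetic line bundle $\lambda(\ol\cE,\ol\cF)$ on $\Spec\ZZ.$ Its underlying module is $\det\Hom(\cE,\cF)\otimes(\det\Ext^1(\cE,\cF))^{-1},$ and its degree $d(\ol\cE,\ol\cF)=\adeg\lambda(\ol\cE,\ol\cF)$ is
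\begin{equation}\label{degree}
\begin{split}
d(\ol\cE,\ol\cF)={}&\sum_{i=0}^1(-1)^i\Big(\ell\big(\beta^*\mid\Ext^i(\cE,\cF)\big)-\ell\big(\gamma_*\mid\Ext^i(\cE,\cF)\big)\Big)\\
&-\ell\big(\alpha_*\mid\Hom(t^{-1}\cF,\omega)\big).
\end{split}
\end{equation}
If $\alpha=\id,$ the last term vanishes. In that case we extend the definition to all arithmetic vector bundles $\ol\cE$ by omitting this term. The Euler characteristic and the intersection number are
$$\chi(\ol\cF)=d(\ol\cA,\ol\cF),\qquad(\ol\cE,\ol\cF)=-d(\ol\cE,\ol\cF)+d(\ol\cE,\ol\cA)+\chi(\ol\cF)-\chi(\ol\cA).$$
Thus $(\ol\cE,\ol\cF)$ is minus the degree of
$$\langle\ol\cE,\ol\cF\rangle=\lambda(\ol\cE,\ol\cF)\otimes\lambda(\ol\cE,\ol\cA)^{-1}\otimes\lambda(\ol\cF)^{-1}\otimes\lambda(\ol\cA),$$
where $\lambda(\ol\cF)=\lambda(\ol\cA,\ol\cF).$ Arithmetic line bundles on $\Spec\ZZ$ are classified by their degree (\cite{B2}, Remark 1). Hence (\ref{RR}) is equivalent to the isomorphism
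\begin{equation}\label{iso}
\lambda(\ol\cL)^{\otimes-2}\otimes\lambda(\ol\cA)^{\otimes2}\cong\langle\ol\cL,\ol\cL\rangle\otimes\langle\ol\cL,\ol\omega\rangle^{-1}
\end{equation}
of \cite{B2}, Theorem 4.

\begin{definition}
For $\ol\cE=(\cE,\beta)$ and an autoequivalence $t$ we set
\begin{align*}
\mu(\ol\cE)&=m_{\Ext^1(\cE,\cE)}(\beta)-m_{\End(\cE)}(\beta),\\
\zeta(\ol\cE)&=\ell(\beta_*\mid Z(\cE)),\\
\nu(t)&=m_{G_t}(\alpha)-m_{G_{\id}}(\alpha).
\end{align*}
\end{definition}

Note that $\mu(\ol\cE)=0$ if $\beta$ is a real scalar, and $\nu(t)=0$ if $\alpha$ is a real scalar. The proof of the next theorem makes the same two comparisons as Borek's, and computes the error in each.

\begin{theorem}\label{general}
Let $\Proj A$ be any noncommutative arithmetic surface and let $\alpha$ be arbitrary. Every arithmetic line bundle $\ol\cE,$ with autoequivalence $t,$ satisfies
$$\chi(\ol\cE)=\frac12\left((\ol\cE,\ol\cE)-(\ol\cE,\ol\omega)\right)+\chi(\ol\cA)+\frac12\left(\mu(\ol\cE)-\zeta(\ol\cE)+\nu(t)\right).$$
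If $\alpha=\id,$ then the formula holds for every arithmetic vector bundle $\ol\cE,$ with $\nu(t)$ omitted.
\end{theorem}

\begin{proof}
We treat line bundles. For the second assertion one deletes all terms involving $\alpha$ from the argument. Put
$$\delta=2\chi(\ol\cE)-2\chi(\ol\cA)-(\ol\cE,\ol\cE)+(\ol\cE,\ol\omega).$$
Expanding the intersection numbers gives
\begin{equation}\label{three}
\delta=\left(d(\ol\cE,\ol\cE)-\chi(\ol\cA)\right)+\left(\chi(\ol\cE)-d(\ol\cE,\ol\omega)\right)-\left(\chi(\ol\cA)-d(\ol\cA,\ol\omega)\right).
\end{equation}
In the first bracket the terms involving $\alpha$ cancel, because $t^{-1}\cE\cong\cA.$ What remains is $\mu(\ol\cE).$

For the second bracket, (\ref{degree}) reads
\begin{align*}
\chi(\ol\cE)={}&-\ell(\beta_*\mid H^0(\cE))+\ell(\beta_*\mid H^1(\cE))-\ell(\alpha_*\mid\Hom(\cE,\omega)),\\
d(\ol\cE,\ol\omega)={}&\ell(\beta^*\mid\Hom(\cE,\omega))-\ell(\beta^*\mid\Ext^1(\cE,\omega))\\
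&-\ell(\alpha_*\mid\Hom(\cE,\omega))+\ell(\alpha_*\mid\Ext^1(\cE,\omega))-\ell(\alpha_*\mid G_t).
\end{align*}
The maps $\beta^*$ and $\beta_*$ are adjoint under the trace pairings, so Lemma \ref{pairing} yields
\begin{align*}
\ell(\beta^*\mid\Hom(\cE,\omega))&=\ell(\beta_*\mid H^1(\cE)),\\
\ell(\beta^*\mid\Ext^1(\cE,\omega))&=\ell(\beta_*\mid H^0(\cE))-\zeta(\ol\cE).
\end{align*}
Further, $\Ext^1(\cE,\omega)_\QQ\cong H^1(t^{-1}\omega)_\QQ\cong G_t^*,$ where the second isomorphism comes from $\theta^0.$ Under these isomorphisms $\alpha_*$ becomes the transpose of right multiplication by $\alpha$ on $G_t.$ Therefore
$$\chi(\ol\cE)-d(\ol\cE,\ol\omega)=-\zeta(\ol\cE)+m_{G_t}(\alpha).$$
The case $\ol\cE=\ol\cA$ shows that the third bracket in (\ref{three}) equals $m_{G_{\id}}(\alpha).$ Altogether $\delta=\mu(\ol\cE)-\zeta(\ol\cE)+\nu(t).$
\end{proof}

The three terms can be separated by varying $\beta,$ and this gives an exact criterion.

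\begin{theorem}\label{criterion}
Let $\Proj A$ be a noncommutative arithmetic surface.
\begin{itemize}
\item[(i)] For a given $\alpha,$ formula (\ref{RR}) holds for all arithmetic line bundles if and only if
\begin{itemize}
\item[(a)] Serre duality holds,
\item[(b)] $\cA$ is balanced, and
\item[(c)] $\nu(t)=0$ for all $t.$
\end{itemize}
If $\alpha$ is a real scalar, then (c) is automatic.
\item[(ii)] Formula (\ref{RR}) holds for all $\alpha$ and all arithmetic line bundles if and only if (a) and (b) hold and $\Delta_{H^0(t\cA)}(e)=\Delta_B(e)$ for all $t$ and all idempotents $e\in B.$
\item[(iii)] Let $\alpha=\id$ and let $\cE$ be any object of $\qgr A.$ Formula (\ref{RR}) holds for $(\cE,\beta)$ for all $\beta$ if and only if $Z(\cE)=0$ and $\cE$ is balanced.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\cE,$ and in the invertible case fix $t.$ Suppose that $\mu(\cE,\beta)-\zeta(\cE,\beta)+\nu(t)=0$ for all $\beta.$ The choice $\beta=1$ gives $\nu(t)=0.$ The choice $\beta=2$ then gives $\dim Z(\cE)\cdot\log2=0.$ So $Z(\cE)=0$ and $\mu(\cE,\beta)=0$ for all $\beta.$ By Lemma \ref{bimodule}, the last condition says that $\cE$ is balanced. Conversely, these three conditions make all three terms vanish. By Theorem \ref{general} this proves (iii). It also shows that (\ref{RR}) holds for all arithmetic line bundles if and only if, for every $t,$ we have $\nu(t)=0,$ $Z(t\cA)=0,$ and $t\cA$ is balanced.

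The objects $t\cA$ include all $\cA[n].$ So by Lemma \ref{pairing} the vanishing of all $Z(t\cA)$ is equivalent to (a). Since $t$ is an equivalence, $t\cA$ is balanced if and only if $\cA$ is. This proves (i). Assertion (ii) follows from (i) by Lemmas \ref{phi} and \ref{bimodule}.
\end{proof}

In particular, for a generically Azumaya algebra $\cO$ and a scalar $\alpha,$ Examples \ref{coherent} and \ref{azumaya} show that (\ref{RR}) holds for all arithmetic line bundles if and only if $\cO_\CC$ is flat. The embedded point in Example \ref{coherent} shows that $\zeta$ cannot be omitted from Theorem \ref{general}. The next two examples do the same for $\mu$ and $\nu.$ In both we take $\cO=\mathcal End(V)$ for a vector bundle $V$ on $X.$ We identify $\coh(X)$ with $\coh(\cO)$ by $W\mapsto\mathcal Hom(V,W),$ so that $\cA$ corresponds to $V.$

\begin{example}[Intersection numbers do not determine $\chi$]\label{nogo}
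Let $X=\mathbb P^1_\ZZ$ and $V=\cO_X\oplus\cO_X(1),$ and let $\alpha$ be arbitrary. Let $\ol\cL=(V,\operatorname{diag}(2,\frac12)),$ with $t=\id.$ For an arithmetic line bundle $\ol\cM=(W,\gamma),$ formula (\ref{degree}) gives
\begin{align*}
d(\ol\cL,\ol\cM)-d(\ol\cA,\ol\cM)&=\left(\chi_\QQ(\cO_X,W)-\chi_\QQ(\cO_X(1),W)\right)\log2=\rk W\cdot\log2,\\
d(\ol\cM,\ol\cL)-d(\ol\cM,\ol\cA)&=\left(\chi_\QQ(W,\cO_X(1))-\chi_\QQ(W,\cO_X)\right)\log2=\rk W\cdot\log2.
\end{align*}
Since $W$ is the image of $V$ under an autoequivalence commuting with the shift, $\chi_\QQ(W,W(n))=\chi_\QQ(V,V(n))$ for all $n.$ Comparing the coefficients of $n$ shows that $\rk W=2.$ Hence
$$(\ol\cL,\ol\cM)=(\ol\cM,\ol\cL)=0\quad\text{for all }\ol\cM,\qquad\text{but}\qquad\chi(\ol\cL)=\chi(\ol\cA)+2\log2.$$
This includes $\ol\cM=\ol\omega,$ as $\omega$ corresponds to $V(-2).$ So (\ref{RR}) fails, and no other formula in the intersection numbers of $\ol\cL$ with arithmetic line bundles can replace it.
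\end{example}

\begin{example}[Dependence on $\alpha$]
Let $X$ be a regular model of an elliptic curve over $\QQ$ with a rational point which is not $2$-torsion. Then there is a line bundle $N$ on $X$ such that $N_\QQ$ has degree zero and $N_\QQ^{\otimes2}$ is nontrivial. Put $V=\cO_X\oplus N.$ We have $B=\QQ\times\QQ,$ and (a) and (b) hold by Examples \ref{coherent} and \ref{azumaya}. For $t=-\otimes N,$ the bimodule
$$H^0(t\cA)_\QQ=\Hom(\cO_X\oplus N,\,N\oplus N^{\otimes2})_\QQ$$
has dimension one, and $(a_1,a_2)$ acts on it by $a_1$ from the left and by $a_2$ from the right. For $\alpha=\phi(a_1,a_2),$ Lemma \ref{phi} gives $\nu(t)=\log|a_1/a_2|.$ Thus (\ref{RR}) holds for all arithmetic line bundles if $a_1=a_2,$ and fails for some if $|a_1|\ne|a_2|.$
\end{example}

We can now identify the weakest hypothesis on the ring of global sections under which Borek's theorem is true. Observe that if $B_\RR$ is simple, then $B$ is simple and hence primary.

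\begin{theorem}\label{primary}
Let $\Lambda\ne0$ be a finite dimensional $\QQ$-algebra.
\begin{itemize}
\item[(i)] Suppose that $\Lambda$ is primary. On a noncommutative arithmetic surface with $B\cong\Lambda,$ and for any $\alpha,$ formula (\ref{RR}) holds for all arithmetic line bundles if and only if Serre duality holds.
\item[(ii)] Suppose that $\Lambda$ is not primary. Then there is a noncommutative arithmetic surface with $B\cong\Lambda$ on which Serre duality holds and on which, for every $\alpha,$ formula (\ref{RR}) fails for some arithmetic line bundle.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Serre duality is necessary by Theorem \ref{criterion}. If it holds, then $\End(\omega)_\QQ\cong B$ by Lemma \ref{phi}. Both rings are primary, so the last assertion of Lemma \ref{bimodule} gives conditions (b) and (c) of Theorem \ref{criterion}.

(ii) The surface of Example \ref{prescribed} satisfies (a) and violates (b).
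\end{proof}

Together with Theorem \ref{prime}, this removes both hypotheses for integral surfaces.

\begin{theorem}\label{domain}
Let $\Proj A$ be a noncommutative arithmetic surface.
\begin{itemize}
\item[(i)] If $A$ is a domain, then the isomorphism (\ref{iso}) and the formula (\ref{RR}) hold for every $\alpha$ and every arithmetic line bundle.
\item[(ii)] Let $A$ be prime and $\alpha=\id.$ Then (\ref{RR}) holds for every arithmetic vector bundle $(\cE,\beta)$ such that $\cE$ is balanced, in particular whenever $\cE_\QQ$ is indecomposable. It holds for all arithmetic line bundles if and only if $\cA$ is balanced.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases Serre duality holds by Theorem \ref{prime}, so $Z(\cE)=0$ for all $\cE.$ Assertion (ii) therefore follows from Theorem \ref{criterion}.

Let $A$ be a domain. If $B=0,$ then $\qgr A_\RR=0$ and all terms of (\ref{RR}) vanish. Otherwise $B$ is a finite dimensional algebra without nontrivial idempotents, by Theorem \ref{prime}. Such an algebra is local, hence primary, and Theorem \ref{primary}(i) applies.
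\end{proof}

\end{document}
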